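\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Equilateral sets in the planar Banach--Mazur compactum]{Quarter turns and equilateral sets in the planar Banach--Mazur compactum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kobos and Swanepoel that the planar Banach--Mazur compactum contains exponentially large equilateral sets. For norms invariant under a quarter turn, averaging replaces an arbitrary linear map by an orthogonal one, and what remains is to count subsets of a regular polygon up to symmetry. The proof is deterministic, allows any base of the exponent smaller than $2$, and works for every distance close to $1$.
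\end{abstract}
\maketitle

\section{Introduction}

Let $X$ and $Y$ be real normed spaces of dimension $n$. Their \emph{Banach--Mazur distance} is
\[d_{BM}(X,Y)=\inf \|T\|\cdot\|T^{-1}\|,\]
with $T$ ranging over the linear isomorphisms from $X$ onto $Y$. Its logarithm is a metric on the isometry classes of such spaces, and the compact metric space so obtained is the (symmetric) \emph{Banach--Mazur compactum}. By passing to unit balls, one may also regard its points as origin-symmetric convex bodies up to linear equivalence. For background, see the monograph \cite{tomczak} and the survey \cite{lassakszarek}.

Exact values of $d_{BM}$ are scarce, because a lower bound has to hold for every operator $T$ at once. The size of the compactum is better understood. Its diameter has order $n$ by a theorem of Gluskin \cite{gluskin}, and Bronstein \cite{bronstein} determined the order of the metric entropy of convex bodies. His result implies that, for small $\varepsilon>0$, a family of normed planes with mutual distances at least $1+\varepsilon$ has at most $\exp(c\varepsilon^{-1/2})$ members, where $c$ is an absolute constant (see \cite[Remark~5]{ks}).

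A set is \emph{$r$-equilateral} if all distances between its distinct members equal $r$. Kobos and Swanepoel \cite[Theorem~1]{ks} discovered that equilateral sets can attain the order of Bronstein's bound. With
\[d_N=\frac{1}{\cos\frac{\pi}{4N}},\]
they showed that for all large $N$ the planar compactum contains a $d_N^2$-equilateral set with at least $C^N$ elements, where $C=\bigl(2^{18}/(2^{18}-1)\bigr)^{1/20}$. Grundbacher and Kobos \cite{gk} later lifted these sets to all higher dimensions. We give a simpler proof of the theorem of Kobos and Swanepoel, in the following stronger form.

\begin{theorem}
\label{mainthm}
Let $N\geq 2$ be an integer and let $1<d\leq d_N$. Then the symmetric planar Banach--Mazur compactum contains a $d^2$-equilateral set of cardinality at least
\[\frac{1}{2N}\binom{N}{\lfloor N/2\rfloor}\geq\frac{2^N}{2N(N+1)}.\]
In particular, for every fixed $C\in(1,2)$ and all sufficiently large $N$, it contains a $d_N^2$-equilateral set of cardinality at least $C^N$.
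\end{theorem}

The freedom in the choice of $d$ answers a question from \cite[Section~3]{ks}; see Remark~\ref{optimal}.

The proof is given in Section~\ref{sectproof} and uses no outside results. The convex bodies are those of \cite{ks}: discs from which some of the $4N$ caps determined by a regular polygon have been removed. The idea of rounding an orthogonal map to a symmetry of the polygon also comes from there. Most of the work in \cite{ks} goes into operators that are not orthogonal. These are handled by bounding their eigenvalues, estimating how far they turn a ray, and locating alternating blocks of arcs and segments in every quadrant, which a random choice of caps provides.

Our change is to choose the caps invariantly under a quarter turn. Then the linear and the conjugate-linear part of an operator both have norm at most that of the operator, so only orthogonal maps need to be considered, and all of the steps just listed can be omitted. Averaging over isometries is a standard device, and we claim novelty only for its use in this problem. Normalizing the determinant and then bounding $\|T\|$ and $\|T^{-1}\|$ separately is familiar from Gluskin's work \cite{gluskin}.

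Throughout, we identify $\mathbb{R}^2$ with $\mathbb{C}$, and write $|z|$ and $\langle z,w\rangle$ for the Euclidean norm and the real inner product. All norms, operators and determinants are taken over $\mathbb{R}$, and \emph{orthogonal} refers to the Euclidean structure.

\section{Proof of the main result}
\label{sectproof}

We begin with the reduction to orthogonal maps.

\begin{lemma}
\label{lemavg}
Let $X$ and $Y$ be the plane $\mathbb{C}$ equipped with two norms, each invariant under $z\mapsto iz$. If $T\colon X\to Y$ is linear and $|\det T|=1$, then there is an orthogonal map $U\colon X\to Y$ with $\|U\|\leq\|T\|$.
\end{lemma}

\begin{proof}
Write $T(z)=\alpha z+\beta\overline{z}$ with $\alpha,\beta\in\mathbb{C}$. By the invariance of the norms, $z\mapsto iT(iz)$ has the same operator norm as $T$. Since
\[\alpha z=\frac{T(z)-iT(iz)}{2},\qquad \beta\overline{z}=\frac{T(z)+iT(iz)}{2},\]
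the maps $z\mapsto\alpha z$ and $z\mapsto\beta\overline{z}$ both have norm at most $\|T\|$. As $|\alpha|^2-|\beta|^2=\det T=\pm1$, we have $|\alpha|\geq1$ or $|\beta|\geq1$. Take $U(z)=\alpha z/|\alpha|$ in the first case and $U(z)=\beta\overline{z}/|\beta|$ in the second.
\end{proof}

Fix $N$ and $d$ as in Theorem~\ref{mainthm} and put $\theta=\frac{\pi}{4N}$, so that $1/d\geq\cos\theta$. Let $V=\{v\in\mathbb{C}:v^{4N}=1\}$. This is the vertex set of a regular $4N$-gon, and the angle between neighbouring vertices is $2\theta$. Its symmetry group $G$ consists of the $8N$ maps $z\mapsto vz$ and $z\mapsto v\overline{z}$ with $v\in V$. The set $V$ splits into $N$ \emph{quadruples} $\{\pm v,\pm iv\}$, which are permuted by $G$.

Call a non-empty union of quadruples a \emph{pattern}. For a pattern $A$, let $X_A$ be the plane with the norm
\[\|z\|_A=\max\Bigl\{|z|,\ d\max_{a\in A}\langle z,a\rangle\Bigr\}.\]
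Its unit ball is the unit disc with a cap cut off around each point of $A$. The norm is invariant under $z\mapsto iz$, and
\begin{equation}
\label{sandwich}
|z|\leq\|z\|_A\leq d|z|\quad(z\in\mathbb{C}),\qquad\quad \|a\|_A=d\quad(a\in A).
\end{equation}

\begin{lemma}
\label{lemround}
Let $A$ and $B$ be patterns. If some orthogonal map $U\colon X_A\to X_B$ has $\|U\|<d$, then $g(B)\subseteq A$ for some $g\in G$.
\end{lemma}

\begin{proof}
The group $G$ contains a reflection and all rotations through multiples of $2\theta$. Hence we can choose $g\in G$ such that $U^{-1}$ equals $g$ followed by a rotation through an angle in $[-\theta,\theta]$.

Let $b\in B$ and consider the Euclidean unit vector $z=U^{-1}(b)$. We have $d=\|U(z)\|_B<d\|z\|_A$, so $\|z\|_A>1=|z|$. By the definition of the norm, some $a\in A$ satisfies $\langle z,a\rangle>1/d\geq\cos\theta$. Thus $z$ makes an angle less than $\theta$ with $a$, and an angle at most $\theta$ with $g(b)$. The vertices $a$ and $g(b)$ therefore make an angle less than $2\theta$, which forces $g(b)=a\in A$.
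\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
There are $\binom{N}{\lfloor N/2\rfloor}$ patterns made of exactly $\lfloor N/2\rfloor$ quadruples. The group $G$ acts on them, and its four rotations through multiples of $\frac{\pi}{2}$ fix every pattern, so each orbit has at most $2N$ elements. Choose one pattern from each orbit. This gives at least $\frac{1}{2N}\binom{N}{\lfloor N/2\rfloor}$ patterns, and it suffices to show that $d_{BM}(X_A,X_B)=d^2$ for any two distinct chosen patterns $A$ and $B$.

By \eqref{sandwich}, the identity has norm at most $d$ in both directions, so $d_{BM}(X_A,X_B)\leq d^2$. Suppose that some $T\colon X_A\to X_B$ satisfies $\|T\|\cdot\|T^{-1}\|<d^2$. Rescale $T$ so that $|\det T|=|\det T^{-1}|=1$. One of the two factors is less than $d$, and after interchanging $A$ and $B$ if necessary, we may assume that $\|T\|<d$. Lemmas~\ref{lemavg} and~\ref{lemround} give $g\in G$ with $g(B)\subseteq A$. Since $A$ and $B$ have the same cardinality, $g(B)=A$. This is impossible, as $A$ and $B$ lie in different orbits.
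\end{proof}

\begin{remark}
\label{optimal}
For small $\varepsilon>0$, take $N=\lfloor\pi/(4\sqrt{\varepsilon})\rfloor$. Then
\[d_N^2=1+\tan^2\frac{\pi}{4N}\geq1+\Bigl(\frac{\pi}{4N}\Bigr)^2\geq1+\varepsilon,\]
so Theorem~\ref{mainthm} applies with $d^2=1+\varepsilon$. It yields a $(1+\varepsilon)$-equilateral set with at least $2^{(\pi/4-o(1))/\sqrt{\varepsilon}}$ elements as $\varepsilon\to0^+$. Bronstein's bound is thus attained, up to the constant in the exponent, by equilateral sets at every sufficiently small scale.
\end{remark}

\section{Concluding remarks}

Kobos and Swanepoel also asked whether every finite metric space embeds in the compactum once its distances are scaled down \cite[Section~3]{ks}. If the caps are allowed different depths, the argument above shows that it does.

\begin{proposition}
Let $\rho$ be a metric on $\{1,\dots,N\}$, where $N\geq2$. For every sufficiently small $t>0$ there are normed planes $Y_1,\dots,Y_N$ such that $\log d_{BM}(Y_p,Y_q)=2t\rho(p,q)$ for all $p,q$.
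\end{proposition}

\begin{proof}
Let $\Delta=\max\rho$ and let $Q_1,\dots,Q_N$ be the quadruples of $V$. Put
\[w_p(v)=\exp\bigl(t(2\Delta j+\rho(p,j))\bigr)\qquad\text{for }v\in Q_j,\]
with $t$ so small that all these weights lie in $[1,d_N]$. Let $Y_p$ be the plane with the norm
\[\|z\|_{Y_p}=\max\Bigl\{|z|,\ \max_{v\in V}w_p(v)\langle z,v\rangle\Bigr\},\]
which is invariant under $z\mapsto iz$. By the triangle inequality for $\rho$, the identity $Y_p\to Y_q$ has norm at most $e^{t\rho(p,q)}$ for all $p,q$. This gives the upper bound on the distance. By Lemma~\ref{lemavg}, applied to both $T$ and $T^{-1}$ when $|\det T|=1$, the lower bound follows if every orthogonal $U\colon Y_p\to Y_q$ has $\|U\|\geq e^{t\rho(p,q)}$.

Given $U$, choose $g\in G$ as in the proof of Lemma~\ref{lemround}. For $v\in V$, the unit vector $z=U^{-1}(v)$ makes an angle at least $\theta$ with each vertex other than $g(v)$. Since $d_N\cos\theta=1$, it follows that $\|z\|_{Y_p}\leq w_p(g(v))$. Also $\|v\|_{Y_q}\geq w_q(v)$, and therefore
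\[\|U\|\geq\frac{w_q(v)}{w_p(g(v))}\qquad\text{for every }v\in V.\]
If $g$ maps each quadruple to itself, any $v\in Q_p$ gives the ratio $e^{t\rho(p,q)}$. Otherwise $g(Q_j)=Q_k$ for some $k<j$, and any $v\in Q_j$ gives a ratio of at least $e^{t(2\Delta-\Delta)}\geq e^{t\rho(p,q)}$.
\end{proof}

The proof of Lemma~\ref{lemavg} is specific to the plane, where every operator is the sum of two multiples of orthogonal maps that can be recovered by averaging. We do not address the question, discussed in \cite{ks,gk}, of whether equilateral sets can be as large as separated sets in dimensions $n\geq3$.

\end{document}
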